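\documentclass[twoside]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\gv}{\mathfrak{gv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\mathrm{vol}}

\title{Boundary classes and the topological invariance problem\\ for the Godbillon--Vey class in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Godbillon--Vey class of a compact foliated manifold, with leaves tangent to the boundary, is not a topological invariant in any codimension $q\geq 2$. A single topological foliation can carry real analytic structures with every real number as Godbillon--Vey number. Invariance also fails for real analytic group actions on the closed disc.

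We account for this failure by a formula. If the transverse graph of a conjugacy is a current of finite mass without interior boundary, and its Jacobian is almost everywhere non-zero, then the two Godbillon--Vey classes differ by a secondary class of the boundary. On closed manifolds we thus obtain invariance under subanalytic conjugacies, and under conjugacies which, together with their inverses, are transversely $W^{1,\lceil q/2\rceil}$ with positive Jacobian. The case of an arbitrary homeomorphism between closed manifolds is not settled here.
\end{abstract}

\tableofcontents

\section{{\bf Introduction}}

Let $\F$ be a smooth foliation of codimension $q$, defined by a $q$-form $\omega$. Integrability gives a $1$-form $\eta$ with $d\omega=\eta\wedge\omega$, and the class $GV(\F)$ of $\eta\wedge(d\eta)^q$ depends only on $\F$ \cite{GV}. This class is built from second derivatives of the holonomy. Nevertheless it is tied to much coarser properties of the foliation, such as the growth of the leaves and the presence of resilient leaves; see the surveys \cite{Gh2,Hu}. This leads to the {\it topological invariance problem}:

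\begin{center}
{\it does a homeomorphism carrying leaves onto leaves preserve the Godbillon--Vey class?}
\end{center}

\noindent
For the history of the question see \cite{Gh1,Gh2} and \cite[Section 10]{Na}.

\medskip
Earlier work, mostly in codimension one, goes in two directions.
\begin{itemize}
\item One can keep the foliations smooth and ask for some regularity of the conjugacy. Raby \cite{Ra} proved invariance under $C^1$ conjugacies. Hurder and Katok \cite{HK} proved it in codimension one for absolutely continuous conjugacies with absolutely continuous inverse.
\item One can extend the class to foliations that are less than $C^2$, and then invariance fails. This was shown by Ghys \cite{Gh1} for piecewise $C^2$ foliations, and in \cite{HK} for the weak stable foliations of geodesic flows.
\end{itemize}

In this paper the foliations are smooth and the codimension is arbitrary. We work on a compact manifold $X$ whose boundary, possibly empty, is a union of leaves. This includes flat bundles whose fibre is a compact manifold with boundary. The Godbillon--Vey form vanishes on $\pa X$ and defines, without any choice, a class in $H^{2q+1}(X,\pa X;\RR)$. If $\dim X=2q+1$ we obtain a number $\gv(\F)$. In this setting the answer to the problem is negative as soon as $q\geq2$.

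\begin{theorem}\label{theo:A}
For every $q\geq 2$ there are a compact connected oriented manifold $X$ of dimension $2q+1$ and real analytic foliations $\F_\lambda$, $\lambda\in\RR$, of codimension $q$ and tangent to $\pa X$, such that:
\begin{enumerate}
\item any two of them are conjugate by a homeomorphism which is the identity on $\pa X$ and a real analytic diffeomorphism on the interior;
\item $\lambda\mapsto\gv(\F_\lambda)$ is a bijection of $\RR$.
\end{enumerate}
\end{theorem}

The examples are elementary. Most of the paper is devoted to showing that, for a large class of conjugacies, the mechanism behind them is the only one. To two leafwise cohomology classes $a_0,a_1$ of degree one on the boundary we attach a class $\sigma(a_0,a_1)\in H^{2q}(\pa X;\RR)$. Let $h:(X_0,\F_0)\to(X_1,\F_1)$ be a conjugacy {\it of finite mass}, in the sense of Definition \ref{def:mass}. We prove that, for every closed form $\beta$ of complementary degree,
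\begin{equation}\label{eq:intro}
\langle h^*GV(\F_1)-GV(\F_0),\,\beta\rangle=-\int_{\pa X_0}\sigma\big(r_\pa(\F_0),h^*r_\pa(\F_1)\big)\wedge\beta ,
\end{equation}
where $r_\pa$ is the restriction of the Reeb class to the boundary. The formula has three consequences.
\begin{itemize}
\item On a closed manifold the right hand side is absent. So $GV$ is invariant under subanalytic conjugacies, and under those which are transversely $W^{1,\lceil q/2\rceil}$ in both directions with positive Jacobians. For $q=1$ this is the absolute continuity condition of \cite{HK}. For $q=2$ the Sobolev exponent is still $1$.
\item In codimension one the right hand side vanishes even when there is a boundary.
\item In codimension $q\geq2$ it need not vanish. Extracting roots of a boundary defining function then produces infinitely many values of $GV$ in one topological conjugacy class.
\end{itemize}

Two ideas in the proof come from earlier work. The first is to separate the factor $\eta$, which tolerates measurable coboundaries, from the factor $(d\eta)^q$. It is due to Duminy and was developed by Heitsch and Hurder \cite{HH} and by Hurder and Katok \cite{HK}. The second is to treat the graph of a weakly differentiable map as a current, for which see \cite{GMS}. The exponent $\lceil q/2\rceil$ appears because each mixed term in the comparison can be computed on whichever of the two manifolds requires fewer derivatives.

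We stress that our examples have non-empty boundary. We neither prove nor disprove invariance under arbitrary homeomorphisms between closed manifolds.

\medskip
Section \ref{sec:data} fixes the geometric data. Section \ref{sec:algebra} defines $\sigma$ and the relative Godbillon--Vey class. Section \ref{sec:mass} introduces conjugacies of finite mass and states their analytic properties. Formula \eqref{eq:intro} is proved in Section \ref{sec:comparison}, and the examples are given in Section \ref{sec:examples}. The proofs of the analytic statements are in Section \ref{sec:proofs}.

\section{{\bf Foliations tangent to the boundary}}\label{sec:data}

\subsection{Geometric data}
Let $X$ be a compact oriented smooth manifold of dimension $n$, and let $\F$ be a transversely oriented $C^\infty$ foliation of codimension $q\geq1$ tangent to $\pa X$. Thus $X$ has charts $P\times T$ with coordinates $(x,t)$, where $P$ is an open box in $\RR^{n-q}$ and $T$ is open in the half space $\{t\in\RR^q: t_q\geq0\}$. The plaques are the sets $P\times\{t\}$. The boundary $\{t_q=0\}$ inherits a foliation $\F_\pa$ of codimension $q-1$.

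We write $\I(\F)$ for the ideal of forms that vanish on the leaves. It is generated locally by $dt_1,\dots,dt_q$ and is stable under $d$. Hence
\begin{equation}\label{eq:bott}
\I(\F)^{q+1}=0,\qquad \I(\F_\pa)^q=0 .
\end{equation}
We denote by $d_\F$ the leafwise differential and by $H^1(\F)$ the first leafwise cohomology group. Its elements are represented by $1$-forms $\alpha$ on $X$ with $d\alpha\in\I(\F)$. Two such forms represent the same class when they differ by $df+\gamma$ with $\gamma\in\I(\F)$.

\subsection{The Reeb class and the normal class}
Let $\omega$ be a defining form, written locally as $e^{\varphi}dt_1\wedge\dots\wedge dt_q$. The local forms $d_\F\varphi$ agree on overlaps, and any $1$-form $\eta$ extending them satisfies $d\omega=\eta\wedge\omega$. The {\it Reeb class} $r(\F)=[\eta]\in H^1(\F)$ does not depend on the choices. We denote by $r_\pa(\F)\in H^1(\F_\pa)$ its restriction to the boundary.

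Let $\rho$ be a boundary defining function. In a boundary chart the function $\rho/t_q$ is smooth and positive, and a change of chart multiplies it by a function of $t$. So we can define the {\it normal class}
\begin{equation}\label{eq:normal}
\nu(\F):=\big[\,d_\F\log(\rho/t_q)|_{\pa X}\,\big]\in H^1(\F_\pa),
\end{equation}
which is independent of $\rho$. Along $\pa X$ we may write $\omega=\omega_\pa\wedge d\rho$, where $\omega_\pa$ defines $\F_\pa$. It follows that
\begin{equation}\label{eq:split}
r_\pa(\F)=r(\F_\pa)+\nu(\F).
\end{equation}

\section{{\bf The boundary class and the relative Godbillon--Vey class}}\label{sec:algebra}

\subsection{A transgression formula}
For $1$-forms $\alpha_0,\alpha_1$ on any manifold we set
$$V_k(\alpha_0,\alpha_1):=\sum_{j=0}^k (d\alpha_0)^{k-j}\wedge(d\alpha_1)^j .$$
This form is closed, and
$$V_q=(d\alpha_1)^q+d\alpha_0\wedge V_{q-1}=(d\alpha_0)^q+d\alpha_1\wedge V_{q-1}.$$
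Multiply the first expression by $\alpha_1$ and the second by $\alpha_0$, and subtract. We obtain
\begin{equation}\label{eq:transgression}
\alpha_1\wedge(d\alpha_1)^q-\alpha_0\wedge(d\alpha_0)^q=(\alpha_1-\alpha_0)\wedge V_q-d(\alpha_0\wedge\alpha_1\wedge V_{q-1}).
\end{equation}

\subsection{The class $\sigma$}
Let $\G$ be a foliation of codimension $q-1$ on a closed manifold $Y$. Let $a_0,a_1\in H^1(\G)$ be represented by $\alpha_0,\alpha_1$.

\begin{proposition}\label{prop:sigma}
The form $\alpha_0\wedge\alpha_1\wedge V_{q-1}(\alpha_0,\alpha_1)$ is closed. Its class $\sigma(a_0,a_1)\in H^{2q}(Y;\RR)$ depends only on $a_0$ and $a_1$. Moreover $\sigma(a_1,a_0)=-\sigma(a_0,a_1)$.
\end{proposition}

\begin{proof}
Put $\I=\I(\G)$, so that $\I^q=0$. Since $d\alpha_i\in\I$ and $V_{q-1}\in\I^{q-1}$, the form is closed. It is antisymmetric in $\alpha_0,\alpha_1$, so it suffices to vary $\alpha_1$.

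Adding $df$ to $\alpha_1$ changes the form by
$$\alpha_0\wedge df\wedge V_{q-1}=-d(f\alpha_0\wedge V_{q-1}).$$
Now add a $1$-form $\gamma\in\I$ to $\alpha_1$. We may assume $q\geq2$, since otherwise $\gamma=0$. Then $V_{q-1}$ changes by $d\gamma\wedge W$, with $W\in\I^{q-2}$ closed. The terms containing $\gamma$ undifferentiated lie in $\I^q$. So the form changes by
$$\alpha_0\wedge\alpha_1\wedge d\gamma\wedge W=d(\alpha_0\wedge\alpha_1\wedge\gamma\wedge W),$$
where we have used $d\alpha_i\wedge\gamma\wedge W\in\I^q$.
\end{proof}

We shall need $\sigma$ along a line. Let $a,b\in H^1(\G)$ be represented by $\alpha,\mu$, and let $s_0,s_1\in\RR$. For commuting variables $A,B$ one has
$$q\int_0^1((1-s)A+sB)^{q-1}ds=\sum_{j=0}^{q-1} A^{q-1-j}B^j.$$
Therefore
\begin{equation}\label{eq:line}
\sigma(a+s_0b,\,a+s_1b)=q\int_{s_0}^{s_1}\big[\alpha\wedge\mu\wedge(d\alpha+s\,d\mu)^{q-1}\big]\,ds .
\end{equation}

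\subsection{The relative class}
We compute $H^*(X,\pa X;\RR)$ with forms whose pull-back to $\pa X$ is zero. If $c=[\theta]$ is a relative class and $\beta$ is a closed form of complementary degree, we put $\langle c,\beta\rangle=\int_X\theta\wedge\beta$. By Lefschetz duality these numbers determine $c$. By \eqref{eq:bott}, the form $\eta\wedge(d\eta)^q$ is closed and pulls back to zero on $\pa X$.

\begin{proposition}
The class $GV(\F):=[\eta\wedge(d\eta)^q]\in H^{2q+1}(X,\pa X;\RR)$ depends only on $\F$.
\end{proposition}

\begin{proof}
Any other choice has the form $\eta'=\eta+df+\gamma$ with $\gamma\in\I(\F)$. Since $\gamma\wedge V_q(\eta,\eta')=0$, formula \eqref{eq:transgression} shows that the two forms differ by $d\Phi$, where
$$\Phi=fV_q-\eta\wedge\eta'\wedge V_{q-1}.$$
On $\pa X$ we have $V_q=0$, so the pull-back of $\Phi$ represents $-\sigma(r_\pa(\F),r_\pa(\F))=0$. After subtracting an exact form from $\Phi$, we may therefore assume that it vanishes on $\pa X$.
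\end{proof}

When $n=2q+1$ we write $\gv(\F)=\int_X\eta\wedge(d\eta)^q$.

\section{{\bf Conjugacies of finite mass}}\label{sec:mass}

\subsection{Definition and examples}
Let $(X_0,\F_0)$ and $(X_1,\F_1)$ be as in Section \ref{sec:data}, with the same $n$ and $q$. A {\it conjugacy} is a homeomorphism $h:X_0\to X_1$ carrying leaves onto leaves. Plaques are connected, and a leaf meets a chart in countably many plaques. So in small charts $h$ has the form
$$h(x,t)=(y(x,t),k(t)),$$
where $k:T\to T'$ is a homeomorphism between open subsets of the half space. We call $k$ a {\it transverse component} of $h$, and we denote by $s$ the coordinates on $T'$. Pull-backs by maps that are not smooth are always taken pointwise, using the approximate differential.

\begin{definition}\label{def:mass}
A conjugacy $h$ has {\it finite mass} if it restricts to a diffeomorphism $\pa X_0\to\pa X_1$ and its transverse components satisfy the following conditions.
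\begin{itemize}
\item[(M1)] Almost everywhere, $k$ is approximately differentiable and $\det Dk\neq0$.
\item[(M2)] All minors of $Dk$ are locally integrable on $T$.
\item[(M3)] For every smooth compactly supported $(q-1)$-form $\phi$ on $T\times T'$,
$$\int_T(\id,k)^*d\phi=\int_{\pa T}(\id,k)^*\phi,\qquad\text{where } \pa T=T\cap\{t_q=0\}.$$
\end{itemize}
\end{definition}

These conditions are local and invariant under smooth changes of coordinates.

\begin{proposition}\label{prop:examples}
Let $h$ be a conjugacy that restricts to a diffeomorphism of the boundaries, and put $m=\lceil q/2\rceil$. Then $h$ has finite mass in each of the following cases.
\begin{enumerate}
\item In coordinates for which $k$ preserves the orientation, both $k$ and $k^{-1}$ belong to $W^{1,m}_{\rm loc}$ and have positive Jacobian almost everywhere.
\item In suitable smooth coordinates the graph of $k$ is subanalytic.
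\end{enumerate}
\end{proposition}

The proof is in Subsection \ref{sub:proof-examples}.

\subsection{Smoothing along the leaves}
Definition \ref{def:mass} asks for no regularity along the leaves in the interior. We supply it by a homotopy.

\begin{proposition}\label{prop:g}
Let $h$ have finite mass. There is a continuous map $g:X_0\to X_1$, homotopic to $h$ relative to $\pa X_0$, with the following properties.
\begin{enumerate}
\item Locally $g(x,t)=(G(x,t,k(t)),k(t))$, where $G$ is smooth and $k$ is a transverse component of $h$.
\item The pull-back by $\widehat g:=(\id,g)$ of any smooth form on $X_0\times X_1$ has integrable coefficients. For every smooth $(n-1)$-form $\Phi$ on $X_0\times X_1$,
\begin{equation}\label{eq:stokes}
\int_{X_0}\widehat g^{\,*}d\Phi=\int_{\pa X_0}(\id,h)^*\Phi .
\end{equation}
\item Let $\theta$ be a closed form on $X_1$ vanishing on $\pa X_1$, and let $\beta$ be a closed form of complementary degree on $X_0$. Then $\int_{X_0}g^*\theta\wedge\beta=\langle h^*[\theta],\beta\rangle$.
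\end{enumerate}
\end{proposition}

The proof is in Subsection \ref{sub:proof-g}.

\subsection{Measurable coboundaries}
The next statement is a version, for integrable cycles, of the argument that underlies the Godbillon measure of \cite{HH}.

\begin{lemma}\label{lemma:coboundary}
Let $\vol$ be a smooth volume form on $X$. Let $\xi$ be an integrable vector field, almost everywhere tangent to $\F$, such that $\int_X\xi(f)\,\vol=0$ for all $f\in C^\infty(X)$. Let $u$ be a measurable real function which is $C^1$ on almost every plaque and such that $d_\F u$ is bounded. Then
$$\int_X d_\F u(\xi)\,\vol=0 .$$
\end{lemma}

No integrability of $u$ itself is assumed. The proof is in Subsection \ref{sub:proof-coboundary}.

\section{{\bf The comparison theorem}}\label{sec:comparison}

\subsection{The formula}

\begin{theorem}\label{theo:main}
Let $h:(X_0,\F_0)\to(X_1,\F_1)$ be a conjugacy of finite mass. For every closed form $\beta$ of degree $n-2q-1$ on $X_0$,
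$$\langle h^*GV(\F_1)-GV(\F_0),\,\beta\rangle=-\int_{\pa X_0}\sigma\big(r_\pa(\F_0),h^*r_\pa(\F_1)\big)\wedge\beta .$$
\end{theorem}

\begin{proof}
Choose $\omega_i,\eta_i$ for $\F_i$, and choose $g$ as in Proposition \ref{prop:g}. We regard $\eta_0$, $\eta_1$ and $\beta$ as smooth forms on $X_0\times X_1$, and we write $V_j=V_j(\eta_0,\eta_1)$. Multiply \eqref{eq:transgression} by $\beta$, pull back by $\widehat g$ and integrate. Items 2 and 3 of Proposition \ref{prop:g} give
$$\langle h^*GV(\F_1)-GV(\F_0),\beta\rangle=\int_{X_0}(g^*\eta_1-\eta_0)\wedge\Omega-\int_{\pa X_0}(\id,h)^*(\eta_0\wedge\eta_1\wedge V_{q-1})\wedge\beta ,$$
where $\Omega:=\widehat g^{\,*}(V_q\wedge\beta)$ is an integrable $(n-1)$-form. The second term is the one in the statement. We must show that the first term vanishes.

Define an integrable vector field $\xi$ by $\iota_\xi\vol=\Omega$. Then $\alpha\wedge\Omega=\alpha(\xi)\vol$ for every $1$-form $\alpha$. We check the hypotheses of Lemma \ref{lemma:coboundary}.

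\smallskip\noindent
{\it The field $\xi$ is tangent to $\F_0$.} Locally $d\eta_0$ lies in the ideal generated by the $dt_i$, and $d\eta_1$ lies in the ideal generated by the $ds_i$. Almost everywhere, $g^*ds_i$ is a linear combination of $dt_1,\dots,dt_q$. So every term of $\widehat g^{\,*}V_q$ is divisible by $dt_1\wedge\dots\wedge dt_q$. Hence $dt_i\wedge\Omega=0$, that is, $dt_i(\xi)=0$.

\smallskip\noindent
{\it The field $\xi$ is a cycle.} For $f\in C^\infty(X_0)$, formula \eqref{eq:stokes} gives
$$\int_{X_0}df\wedge\Omega=\int_{\pa X_0}f\,V_q(\eta_0,h^*\eta_1)\wedge\beta .$$
The restriction of $h$ to the boundary is a foliated diffeomorphism. So the integrand on the right lies in $\I((\F_0)_\pa)^q$, which is zero by \eqref{eq:bott}.

\smallskip\noindent
{\it The form $g^*\eta_1-\eta_0$ is a measurable leafwise coboundary.} By (M1) we can define $u$ almost everywhere by $g^*\omega_1=\pm e^u\omega_0$. In charts,
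$$u=\varphi_1\circ g-\varphi_0+\log|\det Dk(t)| .$$
The last summand is constant on plaques, and $g$ is smooth on each plaque. Thus $u$ is smooth on almost every plaque, and $d_{\F_0}u$ is the restriction of $g^*\eta_1-\eta_0$ to the leaves. This restriction is continuous by item 1 of Proposition \ref{prop:g}, hence bounded.

\smallskip
The first term therefore equals $\int_{X_0}d_{\F_0}u(\xi)\,\vol$, which is zero by Lemma \ref{lemma:coboundary}.
\end{proof}

\subsection{Three cases of invariance}

\begin{corollary}\label{cor:invariance}
Let $h$ be a conjugacy of finite mass, for instance one of those in Proposition \ref{prop:examples}. Then $h^*GV(\F_1)=GV(\F_0)$ in each of the following cases:
\begin{enumerate}
\item the manifolds are closed;
\item $h^*\nu(\F_1)=\nu(\F_0)$;
\item $q=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first case is immediate from Theorem \ref{theo:main}. In the second case \eqref{eq:split} gives $h^*r_\pa(\F_1)=r_\pa(\F_0)$, and $\sigma(a,a)=0$.

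Let $q=1$, and let $L$ be a component of $\pa X_0$. Then $L$ is a leaf. The classes $a_0=r_\pa(\F_0)$ and $a_1=h^*r_\pa(\F_1)$ lie in $H^1(L;\RR)$, and $\sigma(a_0,a_1)=a_0\cup a_1$. Up to a common sign, $a_i(\gamma)$ is the logarithm of the derivative of the holonomy along $\gamma$.

If $a_0$ and $a_1$ were linearly independent, they would take non-zero values of opposite signs on some loop. The holonomy of this loop would be a contraction for one foliation and an expansion for the other. This is impossible, since the two germs are topologically conjugate. So $a_0$ and $a_1$ are dependent, and $a_0\cup a_1=0$.
\end{proof}

\section{{\bf Failure of invariance in codimension at least two}}\label{sec:examples}

\subsection{Roots of the boundary defining function}
Let $j\geq1$ be an integer. In every boundary chart of $(X,\F)$, replace the coordinate $t_q$ by $w=t_q^{1/j}$. A change of charts has last component $\tilde t_q=t_q\,a(t)$, with $a$ smooth and positive. In the new coordinates it reads
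$$\tilde w=w\,a(t_1,\dots,t_{q-1},w^j)^{1/j},$$
which is smooth. The other components are smooth functions of $(x,t_1,\dots,t_{q-1},w^j)$. We thus obtain a new smooth foliated manifold $(X^{(j)},\F^{(j)})$ with the same underlying topological foliation. It is real analytic if $(X,\F)$ is.

\begin{theorem}\label{theo:roots}
Let $\alpha$ and $\mu$ be $1$-forms on $\pa X$ representing $r(\F_\pa)$ and $\nu(\F)$. Let $\beta$ be a closed form of degree $n-2q-1$ on $X$, and consider the polynomial
$$Q_\beta(s):=q\int_{\pa X}\alpha\wedge\mu\wedge(d\alpha+s\,d\mu)^{q-1}\wedge\beta .$$
Then
$$\langle GV(\F^{(j)})-GV(\F),\beta\rangle=\int_{1/j}^1Q_\beta(s)\,ds .$$
In particular, if some $Q_\beta$ is not the zero polynomial, then $GV$ takes infinitely many values on smooth foliations conjugate to $\F$.
\end{theorem}

\begin{proof}
The identity $X\to X^{(j)}$ is a diffeomorphism on the interior and on the boundary. Near the boundary its transverse components are $t\mapsto(t_1,\dots,t_{q-1},t_q^{1/j})$. So it has finite mass, by item 2 of Proposition \ref{prop:examples}.

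The boundary foliation is unchanged, and $\rho^{1/j}=w\,(\rho/t_q)^{1/j}$ is a boundary defining function on $X^{(j)}$. By \eqref{eq:normal}, $\nu(\F^{(j)})=\nu(\F)/j$. The formula now follows from Theorem \ref{theo:main}, together with \eqref{eq:split} and \eqref{eq:line}. Finally, a non-constant polynomial takes infinitely many values on the set $\{1/j\}$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:A}}\label{sub:shell}
Let $N$ be a closed connected oriented hyperbolic manifold of dimension $q\geq2$. Let $Y$ be its unit tangent bundle, with Liouville contact form $\vartheta$. The weak stable foliation $\G$ of the geodesic flow is real analytic, transversely oriented and of codimension $q-1$.

On the universal cover, take as defining form the visual volume form of the sphere at infinity. Its density is the Poisson kernel, whose logarithm is $-(q-1)$ times a Busemann function. Hence we can take $\eta_\G=\pm(q-1)\vartheta$. Since $\vartheta$ is a contact form,
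$$\gv(\G)=\int_Y\eta_\G\wedge(d\eta_\G)^{q-1}\neq0 .$$
For $q=2$ this is Roussarie's example \cite{GV}.

Consider the annulus $A=[-1,1]\times\RR/\ZZ$, with coordinates $(t,\tau)$. Foliate it by the kernel of
$$\omega_\lambda=dt-v_\lambda(t)\,d\tau,\qquad v_\lambda(t)=t(1-t^2)e^{\lambda t}.$$
This foliation is tangent to $\pa A$. We have $d\omega_\lambda=\eta_\lambda\wedge\omega_\lambda$ with $\eta_\lambda=v_\lambda'(t)\,d\tau$.

Let $\F_\lambda$ be the product foliation on $X=Y\times A$. For this foliation we can take $\eta=\eta_\G+\eta_\lambda$. For dimension reasons,
\begin{equation}\label{eq:product}
\eta\wedge(d\eta)^q=q\,\eta_\G\wedge(d\eta_\G)^{q-1}\wedge d\eta_\lambda .
\end{equation}
Since $v_\lambda'(\pm1)=-2e^{\pm\lambda}$, we find
$$\gv(\F_\lambda)=q\,\gv(\G)\big(v_\lambda'(1)-v_\lambda'(-1)\big)=-4q\,\gv(\G)\sinh\lambda .$$
This proves item 2.

For item 1, put
$$\ell_\lambda(t)=t\,\exp\int_0^t\Big(\frac1{v_\lambda(s)}-\frac1s\Big)ds,\qquad -1<t<1 .$$
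The integrand is analytic at $0$, so $\ell_\lambda$ is analytic. It satisfies $v_\lambda\ell_\lambda'=\ell_\lambda$ and $\ell_\lambda'(0)=1$, whence $\ell_\lambda'>0$. Also $\ell_\lambda(t)\to\pm\infty$ as $t\to\pm1$. So $\ell_\lambda$ is an analytic diffeomorphism from $(-1,1)$ onto $\RR$, and it carries $v_\lambda\pa_t$ to the linear field $x\pa_x$.

It follows that $k_\lambda=\ell_\lambda^{-1}\circ\ell_0$ extends to a homeomorphism of $[-1,1]$ which fixes the endpoints and conjugates the flow of $v_0$ to that of $v_\lambda$. The map $(y,t,\tau)\mapsto(y,k_\lambda(t),\tau)$ is the required conjugacy from $\F_0$ to $\F_\lambda$. \qed

\subsection{Actions on the closed disc}
Invariance also fails when the boundary is connected and the interior dynamics is linear.

\begin{theorem}
Let $\Gamma\subset SL_2(\RR)$ be a torsion-free cocompact lattice, and let $\Sigma=\Gamma\backslash\mathbb H^2$. There are infinitely many real analytic actions of $\Gamma\times\ZZ$ on a closed $2$-disc, all topologically conjugate, whose flat bundles over $\Sigma\times S^1$ have pairwise distinct Godbillon--Vey numbers.
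\end{theorem}

\begin{proof}
Let $\Gamma$ act linearly on $\RR^2$, and let the generator of $\ZZ$ act by $x\mapsto ex$. Compactify $\RR^2$ to the closed hemisphere $D$ by adding the circle of rays, with normal coordinate $t_2=1/|x|$. The action extends analytically. Let
$$X=(\Gamma\times\ZZ)\backslash(\mathbb H^2\times\RR\times D),$$
where the generator of $\ZZ$ acts on $\RR$ by $\tau\mapsto\tau+1$, and let $\F$ be its horizontal foliation. Then $X^{(j)}$ is the flat bundle of the same topological action on the analytic disc with normal coordinate $|x|^{-1/j}$.

Regard $z\in\mathbb H^2$ as a Euclidean norm $|\cdot|_z$ of determinant one on $\RR^2$. For $x\neq0$, the function $z\mapsto\log|x|_z^2$ is a Busemann function. We have $\pa X=Y\times S^1$, where $Y$ is a double cover of the unit tangent bundle of $\Sigma$. The leafwise differential of $\log|x|_z$ is represented by $\kappa=\pm\vartheta/2$, so $\int_Y\kappa\wedge d\kappa\neq0$.

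The boundary foliation is defined by the invariant form $(x_1dx_2-x_2dx_1)/|x|_z^2$. Near the boundary, $\rho=e^\tau/|x|_z$ is an invariant defining function. In Theorem \ref{theo:roots} we can therefore take
$$\alpha=-2\kappa,\qquad\mu=d\tau-\kappa .$$
With $\beta=1$ we obtain $Q_1(s)=4c\,(2+s)$, where $c=\int_{\pa X}\kappa\wedge d\tau\wedge d\kappa\neq0$. Hence
$$\gv(\F^{(j)})-\gv(\F)=2c\,\big(9-(2+1/j)^2\big),$$
and these numbers are pairwise distinct.
\end{proof}

\subsection{The Godbillon--Vey measure on closed manifolds}
On a closed oriented manifold of dimension $2q+1$, the integral of $\eta\wedge(d\eta)^q$ over a saturated measurable set does not depend on the choices \cite{HH}. This defines the Godbillon--Vey measure. By Corollary \ref{cor:invariance}, a conjugacy of finite mass preserves its total mass, provided it preserves the orientation. It need not preserve the measure.

\begin{corollary}
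For every $q\geq2$ there are conjugate real analytic foliations of codimension $q$ on a closed manifold, and an open saturated set preserved by the conjugacy, on which the two Godbillon--Vey measures have different absolute values.
\end{corollary}

\begin{proof}
In Subsection \ref{sub:shell}, replace $[-1,1]$ by $\RR/2\pi\ZZ$ and $v_\lambda$ by $\lambda\sin t$, with $\lambda>0$. The flows of $v_1$ and $v_\lambda$ are conjugate by the odd homeomorphism $k$ determined by $\tan(k(t)/2)=\tan(t/2)^\lambda$ for $0<t<\pi$. The resulting conjugacy preserves the open saturated set $\{0<t<\pi\}$. By \eqref{eq:product}, the measure of this set is $-2q\lambda\,\gv(\G)$.
\end{proof}

\section{{\bf Proofs}}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:examples}}\label{sub:proof-examples}

{\it The Sobolev case.} We use two standard facts \cite{EG}. A map in $W^{1,1}_{\rm loc}$ is approximately differentiable almost everywhere. Moreover, outside a null set, its domain is a countable union of measurable sets on each of which the map is Lipschitz. The first fact gives (M1).

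Apply the area formula on the Lipschitz pieces of $k$. Since $\det Dk>0$ almost everywhere, the inverse image under $k$ of a null set is null. The same holds for $k^{-1}$, so both maps preserve null sets. Consequently $D(k^{-1})(k(t))=Dk(t)^{-1}$ almost everywhere, and the change of variables formula holds for $k$. Thus, for a compactly supported smooth $q$-form $\theta$ on $T\times T'$,
\begin{equation}\label{eq:two-sides}
\int_T(\id,k)^*\theta=\int_{T'}(k^{-1},\id)^*\theta ,
\end{equation}
and one side converges absolutely if and only if the other does.

Take $\theta=f\,dt_I\wedge ds_J$ with $|I|+|J|=q$. If $|J|\leq m$, the left side of \eqref{eq:two-sides} converges absolutely, by H\"older's inequality. Otherwise $|I|\leq m$, and the right side does. This proves (M2).

For (M3) we may assume that $\phi=f\,dt_I\wedge ds_J$ with $|I|+|J|=q-1$. Each term of $d\phi$ contains at most $|I|+1$ factors $dt_i$ and at most $|J|+1$ factors $ds_i$. Since
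$$(|I|+1)+(|J|+1)=q+1\leq2m+1,$$
one of these two numbers is at most $m$. By \eqref{eq:two-sides}, and because $k|_{\pa T}$ is an orientation preserving diffeomorphism, the identity to be proved is symmetric in $k$ and $k^{-1}$. So we may assume that $|J|+1\leq m$.

Let $K\subset T$ be the projection of the support of $f$. Near $K$ there are smooth maps $k_\epsilon$ into $\RR^q$ which equal $k$ on $\pa T$ and converge to $k$ uniformly and in $W^{1,m}$. To construct them, subtract from $k$ a smooth extension of $k|_{\pa T}$. Replace each component $w$ of the difference by $\operatorname{sign}(w)(|w|-\epsilon)_+$, which vanishes near $\pa T$. Then mollify and add the extension back.

Extend $f$ smoothly to $T\times\RR^q$, with support still lying over $K$. Stokes' formula holds for each $(\id,k_\epsilon)$, and its boundary term does not depend on $\epsilon$. The coefficients of $d\phi$, evaluated along the graphs, converge uniformly. The minors of $Dk_\epsilon$ of order at most $m$ converge in $L^1$. Passing to the limit gives (M3).

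\medskip\noindent
{\it The subanalytic case.} A subanalytic set of dimension $q$ has locally finite $q$-dimensional measure. Integration over subanalytic chains satisfies Stokes' formula, the boundary being the topological one \cite{Ha}. We apply this to the graph of $k$. It is a topological manifold, oriented by its projection to $T$, and its boundary is the graph of $k|_{\pa T}$.

Both projections of the graph are injective. So, outside a subanalytic set of dimension less than $q$, the graph is smooth and both projections are local diffeomorphisms. This gives (M1), and it identifies integration over the graph with $\theta\mapsto\int_T(\id,k)^*\theta$. Finiteness of the measure gives (M2), and Stokes' formula gives (M3). \qed

\subsection{Proof of Proposition \ref{prop:g}}\label{sub:proof-g}

{\bf Step 1: construction of $g$.} Choose finitely many foliation charts $U_1,\dots,U_l$ on $X_0$ and $U'_1,\dots,U'_l$ on $X_1$, with $h(\overline{U_a})\subset U'_a$. Choose smooth functions $\chi_a:X_0\to[0,1]$, supported in $U_a$, such that the interiors of the sets $\{\chi_a=1\}$ cover $X_0$. Call a map {\it regular} at a point if it has the form in item 1 near that point. This property does not depend on the charts.

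Put $g_0=h$. Suppose that $g_{a-1}$ has been constructed, and write it on $U_a$ as $(y_a,k)$ in the chart $U'_a$. Choose a smooth map $\psi_a$ which is uniformly close to $y_a$ on the support of $\chi_a$ and equal to $y_a$ on $\pa X_0$. This is possible because $y_a$ is smooth on the boundary. Define
$$g_a=\big((1-\chi_a)y_a+\chi_a\psi_a,\;k\big)\ \text{ on }U_a,\qquad g_a=g_{a-1}\ \text{ elsewhere.}$$

Each step moves points along short segments in the leaves and does nothing on the boundary. If the approximations are close enough, then $g_a(p)$ stays in the plaque of $U'_b$ through $h(p)$, for all $b$ and all $p\in\overline{U_b}$. So the induction can continue. The map $g_a$ is regular wherever $g_{a-1}$ is regular, and also in the interior of $\{\chi_a=1\}$. Thus $g=g_l$ satisfies item 1 and is homotopic to $h$ relative to $\pa X_0$.

\medskip\noindent
{\bf Step 2: Stokes' formula.} Locally $\widehat g$ is the composition of $(x,t)\mapsto(x,t,k(t))$ with the smooth map
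$$\Psi(x,t,s)=\big((x,t),(G(x,t,s),s)\big).$$
So the coefficients of a pulled back form are combinations of minors of $Dk$ with continuous coefficients. They are integrable by (M2).

To prove \eqref{eq:stokes} we use a partition of unity on $X_0$, and we may assume that $\Phi$ is supported over a small chart. Multiply $\Psi^*\Phi$ by a cut-off function of $s$ which equals $1$ near the relevant compact part of the graph. We obtain a compactly supported $(n-1)$-form $\Phi'$ on $P\times T\times T'$. Its integral over $P$ is a compactly supported $(q-1)$-form $\phi$ on $T\times T'$. Integration over $P$ commutes with $d$, with the usual sign convention. By Fubini's theorem, \eqref{eq:stokes} is then condition (M3) for $\phi$.

\medskip\noindent
{\bf Step 3: the cohomology class.} Give $X_1$ a metric which is a product near the boundary. For small $\epsilon>0$, two points at distance less than $\epsilon$ are joined in $X_1$ by a unique short geodesic, which depends smoothly on its endpoints. Choose a smooth map $g':X_0\to X_1$ that equals $h$ on $\pa X_0$ and is at distance less than $\epsilon$ from $g$. Then $g'$ is homotopic to $h$ relative to $\pa X_0$.

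The open set $O=\{(p,y):\operatorname{dist}(y,g'(p))<\epsilon\}$ contains the graph of $g$. The short geodesics give a smooth homotopy from the identity of $O$ to the map $R(p,y)=(p,g'(p))$. This homotopy is stationary on the graph of $g'$. Apply the homotopy formula to the closed $n$-form $\Theta=\theta\wedge\beta$ on $X_0\times X_1$. We obtain
$$\Theta-R^*\Theta=d\Phi\quad\text{on }O,$$
where $\Phi$ pulls back to zero on the graph of $g'$.

Cut $\Phi$ off away from the graph of $g$ and apply \eqref{eq:stokes}. The boundary term is zero, because $g'=h$ on $\pa X_0$. Since $R\circ\widehat g=(\id,g')$, we conclude that
$$\int_{X_0}g^*\theta\wedge\beta=\int_{X_0}(g')^*\theta\wedge\beta=\langle h^*[\theta],\beta\rangle .$$
This is item 3. \qed

\subsection{Proof of Lemma \ref{lemma:coboundary}}\label{sub:proof-coboundary}
Suppose first that $u$ is bounded. By a smooth partition of unity we may assume that $u$ has compact support in a chart $P\times T$. Extend it by zero to $\RR^n$. Its distributional derivatives in the directions $x$ are the extensions by zero of its plaquewise derivatives, because these directions are tangent to $\{t_q=0\}$.

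Let $u_\epsilon$ be the standard mollifications of $u$, restricted to $X$. They are smooth, so $\int_X\xi(u_\epsilon)\,\vol=0$. Since $\xi$ is tangent to the leaves, this integrand involves only $\pa_xu_\epsilon$. These derivatives are uniformly bounded and converge almost everywhere to $\pa_xu$. Dominated convergence gives the claim for bounded $u$.

In general, apply this to $u_N=N\arctan(u/N)$. We obtain
$$\int_X\frac{d_\F u(\xi)}{1+u^2/N^2}\,\vol=0 .$$
The function $d_\F u(\xi)$ is integrable. Letting $N\to\infty$ and using dominated convergence once more completes the proof. \qed

{\small
\begin{thebibliography}{99}
\bibitem{EG} L.~C. Evans and R.~F. Gariepy, {\it Measure theory and fine properties of functions}, CRC Press, 1992.
\bibitem{Gh1} \'E. Ghys, Sur l'invariance topologique de la classe de Godbillon-Vey, {\it Ann. Inst. Fourier} 37 (1987), no.~4, 59--76.
\bibitem{Gh2} \'E. Ghys, L'invariant de Godbillon-Vey, S\'eminaire Bourbaki, Exp.~706, {\it Ast\'erisque} 177--178 (1989), 155--181.
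\bibitem{GMS} M. Giaquinta, G. Modica and J. Sou\v{c}ek, {\it Cartesian currents in the calculus of variations I}, Springer, 1998.
\bibitem{GV} C. Godbillon and J. Vey, Un invariant des feuilletages de codimension 1, {\it C. R. Acad. Sci. Paris} 273 (1971), A92--A95.
\bibitem{Ha} R. Hardt, Topological properties of subanalytic sets, {\it Trans. Amer. Math. Soc.} 211 (1975), 57--70.
\bibitem{HH} J. Heitsch and S. Hurder, Secondary classes, Weil measures and the geometry of foliations, {\it J. Differential Geom.} 20 (1984), 291--309.
\bibitem{Hu} S. Hurder, Classifying foliations, arXiv:0804.1240.
\bibitem{HK} S. Hurder and A. Katok, Differentiability, rigidity and Godbillon-Vey classes for Anosov flows, {\it Publ. Math. IH\'ES} 72 (1990), 5--61.
\bibitem{Na} A. Navas, Group actions on 1-manifolds: a list of very concrete open questions, arXiv:1712.06462.
\bibitem{Ra} G. Raby, Invariance des classes de Godbillon-Vey par $C^1$-diff\'eomorphismes, {\it Ann. Inst. Fourier} 38 (1988), no.~1, 205--213.
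\end{thebibliography}
}

\end{document}
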